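\documentclass[cleveref]{lipics-v2021}
\hideLIPIcs
\nolinenumbers
\usepackage{mathtools}
\usepackage[ruled, linesnumbered, vlined]{algorithm2e}
\DontPrintSemicolon

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\tO}{\widetilde{\mathcal{O}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dF}{d_{\mathrm{F}}}
\newcommand{\ddF}{d_{\mathrm{dF}}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\poly}{\operatorname{poly}}

\title{Imbalanced Fréchet Distance: Lower Bounds for Every Norm and a Faster Algorithm}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{Imbalanced Fréchet Distance}
\authorrunning{Claude}
\Copyright{Claude}

\begin{document}
\maketitle

\begin{abstract}
Let $P$ and $Q$ be polygonal curves with $n$ and $m\leq n$ vertices. Blank showed that, under OVH, their continuous or discrete Fréchet distance has no approximation in $\Oh((nm)^{1-\delta})$ time with a factor below $1+\sqrt2$ in the Euclidean plane or below $3$ in the $L_\infty$-plane. We extend this bound to every normed plane, with the factor $1+J$, where $J$ is the James constant of the norm. We then raise the factor to $3$ in every normed plane, including the Euclidean one, under the hypothesis that $L_\infty$ closest pair has no constant-factor approximation in strongly subquadratic time. On the positive side, we give a deterministic $(3+\eps)$-approximation algorithm for both distances in any fixed dimension that takes $\tO(n+m\cdot\min\{m,n^{2/3}\})$ time. For $m=n^\alpha$ with $2/3<\alpha<1$, this is polynomially faster than both the $\tO(n+m^2)$ time of Blank and the $\tO(nm^{2/3})$ time of van der Horst and Ophelders.
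\end{abstract}

\section{Introduction}
The Fréchet distance measures how close two curves can stay while both are traversed from start to end. For polygonal curves with $n$ and $m\leq n$ vertices, the continuous version~\cite{AG95} and the discrete version~\cite{EM94} can be computed in $\tO(nm)$ time, where $\tO(\cdot)$ hides factors polylogarithmic in $n$. Bringmann~\cite{Bri14} gave a conditional lower bound that excludes $\Oh((nm)^{1-\delta})$ time, even for a $1.001$-approximation. For $m=n$, Buchin, Ophelders, and Speckmann~\cite{BOS19} excluded every factor below $3$. The imbalanced case $m=n^\alpha$ with $\alpha<1$ was studied by Blank~\cite{Bla26}. For planar curves, Blank excluded factors below $1+\sqrt2$ in $L_2$ and below $3$ in $L_\infty$, and complemented these bounds with a $(3+\eps)$-approximation in $\tO(n+m^2)$ time.

\subparagraph*{Related Work.}
Cheng, Huang, and Zhang~\cite{CHZ25} obtained the first constant factor in strongly subquadratic time, namely $7+\eps$. They replace parts of one curve by nearby subcurves of the other, called \emph{surrogates}. Liu and Wang~\cite{LW26} lowered the factor to $5+\eps$. Van der Horst and Ophelders~\cite{HO26} reached $3+\eps$ in $\tO(nm^{2/3})$ time, which beats Blank's algorithm once $m$ exceeds roughly $n^{3/4}$. Faster algorithms are known for larger constant factors~\cite{HWZ26,Kat26}. In particular, Huang, Wang, and Zhang~\cite{HWZ26} need only $\Oh(n^{1+\gamma})$ time for a factor that depends on $\gamma$. For the factor $3+\eps$, the best bound we know of is $\tO(\min\{n+m^2,nm^{2/3}\})$.

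The lower bounds above are reductions from Orthogonal Vectors (OV). The recently announced refutations of SETH are not known to give a strongly subquadratic algorithm for OV; see~\cite{Chu26}. A second source of hardness is the closest pair problem in $L_\infty^D$. Indyk's data structure~\cite{Ind01} approximates it within $\Oh(\log\log D)$ in strongly subquadratic time, and no constant factor is known. Abboud, Dalirrooyfard, Li, and Vassilevska Williams~\cite{ADLV23} used this problem as a barrier for approximating the roundtrip diameter of a graph.

\begin{table}[t]
\caption{Bounds for the continuous and the discrete Fréchet distance.}\label{tab:overview}
\centering
\begin{tabular}{|l|l|l|l|}
\hline
\multicolumn{4}{|c|}{Upper Bounds}\\
\hline
fixed dimension & $(3+\eps)$-approx. & $\tO(n+m^2)$ & \cite{Bla26}\\
fixed dimension & $(3+\eps)$-approx. & $\tO(nm^{2/3})$ & \cite{HO26}\\
fixed dimension & $(3+\eps)$-approx. & $\tO(n+m\cdot\min\{m,n^{2/3}\})$ & Thm.~\ref{thm:upper}\\
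\hline\hline
\multicolumn{4}{|c|}{Lower Bounds against $\Oh((nm)^{1-\delta})$ Time for $m=n^\alpha$}\\
\hline
$L_2$-plane & $(1+\sqrt2-\eps)$-approx. & OVH & \cite{Bla26}\\
$L_\infty$-plane & $(3-\eps)$-approx. & OVH & \cite{Bla26}\\
every normed plane & $(1+J-\eps)$-approx. & OVH & Thm.~\ref{thm:lower}\\
every normed plane & $(3-\eps)$-approx. & CPH & Thm.~\ref{thm:lower}\\
\hline
\end{tabular}
\end{table}

\subparagraph*{Our Results.}
Our lower bounds rest on the following two hypotheses.

\begin{definition}[Orthogonal Vectors Hypothesis (OVH)]
For every $\delta>0$ there is a $c>0$ such that no algorithm decides in $\Oh(N^{2-\delta})$ time whether two sets of $N$ vectors in $\{0,1\}^{c\log N}$ contain an orthogonal pair with one vector from each set.
\end{definition}

\begin{definition}[$L_\infty$ Closest Pair Hypothesis (CPH)]
For all constants $C>1$ and $\delta>0$, no algorithm can, given two sets $U,V$ of $N$ vectors in $\mathbb{R}^D$, distinguish in $\Oh(N^{2-\delta}\poly(D))$ time whether $\min_{u\in U,v\in V}\|u-v\|_\infty$ is at most $1$ or at least $C$.
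\end{definition}

The \emph{James constant} of a normed plane is
\[J=\max_{\|a\|=\|b\|=1}\min\{\|a+b\|,\|a-b\|\}.\]
It lies in $[\sqrt2,2]$ and equals $\max\{2^{1/p},2^{1-1/p}\}$ for the $L_p$-norm~\cite{GL90}. We show that OVH excludes all factors below $1+J$ (\Cref{thm:lower}). Blank's two planar bounds are the cases $p=2$ and $p=\infty$. The same reduction shows that CPH excludes all factors below $3$. Under CPH, this closes the gap between $1+\sqrt2$ and $3$ in Euclidean space. CPH is not known to follow from OVH (see~\cite{KS20} for an obstacle), so under OVH alone the Euclidean factor remains $1+\sqrt2$.

Our algorithm is unconditional. It computes a $(3+\eps)$-approximation in $\tO(mn^{2/3})$ time when $m\geq n^{2/3}$ (\Cref{thm:upper}). For $m=n^\alpha$, this lowers the best known exponent for every $\alpha\in(2/3,1)$. For example, at $\alpha=3/4$ it drops from $3/2$ to $17/12$. We do not improve the exponent for $\alpha\leq 2/3$ or $\alpha=1$. The algorithm of~\cite{HO26} compares blocks of both curves with themselves. We show that it suffices to do this for the shorter curve. \Cref{tab:overview} lists the old and new bounds.

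\section{Preliminaries}
A polygonal curve $P$ with $n$ vertices is a map on $[1,n]$ that is affine between consecutive integers. We write $P[x,x']$ for a subcurve and $\circ$ for concatenation, where differing endpoints are joined by an edge. A point $(x,y)$ of the \emph{diagram} $P\times Q$, that is, of $[1,n]\times[1,m]$, is \emph{$r$-free} if $\|P(x)-Q(y)\|\leq r$. The first coordinate is drawn horizontally. The $r$-free points in a unit grid cell form a convex set. An \emph{$r$-path} is a continuous path of $r$-free points that is non-decreasing in both coordinates. An \emph{$r$-matching} is an $r$-path from $(1,1)$ to $(n,m)$, and the \emph{continuous Fréchet distance} $\dF(P,Q)$ is the infimum of all $r$ for which one exists. This definition also applies to curves that are not polygonal.

For the \emph{discrete Fréchet distance} $\ddF$, all parameters are integers, an interval is a set of consecutive integers, and a path uses the steps $(1,0)$, $(0,1)$, and $(1,1)$. We have $\dF\leq\ddF$. We write $\dist$ in statements that hold for both distances, and we use the following standard facts throughout.

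\begin{observation}\label{obs:basic}
There is an $r$-path from $(x,y)$ to $(x',y')$ if and only if $x\leq x'$, $y\leq y'$, and $\dist(P[x,x'],Q[y,y'])\leq r$. A path meets every horizontal and every vertical line between its endpoints. The distance $\dist$ satisfies the triangle inequality.
\end{observation}

We store a matching as a polygonal path whose size is linear in the sizes of the two curves. The parameters matched to an interval form an interval, which we find by binary search.

\section{Approximation Lower Bounds in Every Normed Plane}\label{sec:lower}
Fix a normed plane and a small constant $\eta>0$. We treat two settings at once. In both, $U$ and $V$ are sets of vectors of dimension $D\geq2$ with $|U|\leq|V|$.
\begin{itemize}
\item In the \emph{OV setting}, the entries lie in $\{0,1\}$. Two entries $x,y$ \emph{agree} if $xy=0$ and \emph{conflict} otherwise. We set $\rho=J$.
\item In the \emph{CP setting}, the entries lie in $\{0,\dots,M\}$ for a constant $M$ chosen below. They agree if $|x-y|\leq1$ and conflict if $|x-y|=M$. We set $\rho=2$.
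\end{itemize}
In a \emph{yes-instance}, some pair in $V\times U$ agrees in all coordinates. In a \emph{no-instance}, every pair conflicts in some coordinate. The bounded range in the CP setting is no restriction.

\begin{lemma}\label{lem:range}
An instance of the problem in CPH with $C=3M$ reduces in $\Oh(ND\log N)$ time to the CP setting in dimension $\Oh(D\log N)$.
\end{lemma}
\begin{proof}
In each coordinate, sort the $2N$ values and shrink every gap longer than $3M$ to length $3M$. Differences of at most $1$ stay at most $1$, and differences of at least $3M$ stay at least $3M$. After a translation, all values lie in $[2M,6MN]$.

For $s\in\{0,1,2\}$ and $i\geq0$, let $K_{s,i}=[(3i+s)M,(3i+s+2)M]$. For each of the $\Oh(\log N)$ bit positions $t$, let $\varphi_{s,t}$ equal $M$ times the $t$-th bit of $i$ on $K_{s,i}$, and interpolate linearly in the gaps. These functions are $1$-Lipschitz. Replace each value $x$ by all the values $\lfloor\varphi_{s,t}(x)\rfloor$. Values that differ by at most $1$ then agree in all new coordinates. The gaps for different $s$ are disjoint, so any two values avoid the gaps for some $s$. If they differ by at least $3M$, they lie in different intervals $K_{s,i}$, and they conflict for some $t$.
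\end{proof}

As in~\cite{Bla26}, the main part of $P$ winds around the unit circle, the gadgets of $Q$ wind around the circle of radius $2$, and $Q$ can wait at the origin while $P$ moves on. Two markers on $P$ force one vector gadget of $Q$ to be matched to the main part. Our OV gadgets adapt those of~\cite{Bla26} to an arbitrary norm. What changes is the way the other gadgets of $Q$ are skipped. In~\cite{Bla26}, they are all matched to copies of one common curve, so they must be close to each other. We give each gadget a partner of its own, which allows the CP gadgets to be far apart. We first build curves from arcs and make them polygonal at the end.

\subparagraph*{The Gadgets.}
Let $a,b$ be unit vectors with $\|a+b\|\geq J$ and $\|a-b\|\geq J$. Choose linear coordinates with $-a=(1,0)$ and $b=(0,1)$, and let $e(\theta)$ be the unit vector with polar angle $\theta$. Thus $e(0)=-a$, $e(\pi/2)=b$, and $e(\pi)=a$. The map $e$ is Lipschitz. We choose $M$ such that $\|e(\theta)-e(\theta')\|\leq\eta$ whenever $|\theta-\theta'|\leq\pi/M$.

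An \emph{angle function} of a curve that avoids the origin is a continuous choice of its polar angle. The \emph{hill} $\Lambda_r(h)$ is the curve $r\,e(\theta)$, where $\theta$ runs from $0$ up to $h$ and back to $0$. Let $H_k=4\pi k$. For each coordinate $k\in\{1,\dots,D\}$, we define a gadget $P_k(x)$ for an entry $x$ of a vector in $V$ and a gadget $Q_k(y)$ for an entry $y$ of a vector in $U$. In the CP setting, let
\[P_k(x)=\Lambda_1(H_k+\pi x/M),\qquad Q_k(y)=\Lambda_2(H_k+\pi y/M).\]
In the OV setting, let $P_k(0)=\Lambda_1(H_k+\pi/2)$ and $P_k(1)=\Lambda_1(H_k+\pi)$. The other two gadgets go out as follows and return the same way.
\begin{itemize}
\item $Q_k(0)$ follows $2e(\theta)$ for $\theta\in[0,H_k+\pi/2]$ and then $b+e(\theta)$ for $\theta\in[\pi/2,\pi]$.
\item $Q_k(1)$ follows $2e(\theta)$ for $\theta\in[0,H_k]$ and then $w(\theta)=e(\theta)+\frac{e(\theta)-a}{\|e(\theta)-a\|}$ for $\theta\in[0,\pi/2]$.
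\end{itemize}
The parts fit together because $b+e(\pi/2)=2b$ and $w(0)=2e(0)$.

\begin{lemma}\label{lem:gadgets}
The gadgets have the following properties.
\begin{enumerate}
\item All points of $Q_k(y)$ have norm at least $\rho$. It has a non-negative angle function that is $0$ at both ends and whose maximum lies in $[H_k,H_k+\pi]$.
\item $Q_k(y)$ has Fréchet distance at most $1$ to some hill of radius $1$.
\item If $x$ and $y$ agree, then $\dF(P_k(x),Q_k(y))\leq1+\eta$.
\item In the OV setting, every point of $Q_k(1)$ with angle greater than $H_k$ has distance at least $1+J$ to $a$.
\end{enumerate}
\end{lemma}
\begin{proof}
In the CP setting, everything follows from the choice of $M$. Consider the OV setting. Let $p,q,r$ be unit vectors in this order on an arc of at most half a turn. The segments from $0$ to $q$ and from $p$ to $r$ intersect, so $\|p-q\|+\|r\|\leq\|p-r\|+\|q\|$. Hence $\|p-q\|\leq\|p-r\|$. Applying this well-known monotonicity with $p=a$ and with $p=-b$ gives
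\[\|e(\theta)-a\|\geq J\ \text{ for }\theta\in[0,\pi/2],\qquad \|b+e(\theta)\|\geq J\ \text{ for }\theta\in[\pi/2,\pi].\]
Therefore $\|w(\theta)-a\|=1+\|e(\theta)-a\|\geq1+J$, which proves (4) and shows $\|w(\theta)\|\geq J$. The point $w(\theta)$ is a positive combination of $e(\theta)$ and $e(0)$, and $b+e(\theta)$ is a positive combination of $e(\theta)$ and $e(\pi/2)$. This proves (1).

The hill $P_k(0)$ has distance at most $1$ to both gadgets. For $Q_k(1)$, match $e(\theta)$ to $2e(\theta)$ and then to $w(\theta)$. For $Q_k(0)$, let $P_k(0)$ wait at $b$ while the arc $b+e(\theta)$ is traversed. This proves (2), and (3) for $x=0$.

For $x=1$ and $y=0$, use the same matching, but let $Q_k(0)$ pause at its tip $a+b$ while $P_k(1)$ moves from $b$ to $a$ and back. A point on this arc is $q=\lambda a+\mu b$ with $\lambda,\mu\geq0$, and the triangle inequality gives $\lambda+\mu\geq1$ and $|\lambda-\mu|\leq1$. If both $\lambda$ and $\mu$ exceeded $1$, then $a+b$ would be a convex combination of $q$, $a$, and $b$, contrary to $\|a+b\|>1$. Hence
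\[\|a+b-q\|\leq|1-\lambda|+|1-\mu|\leq\max\{2-\lambda-\mu,|\lambda-\mu|\}\leq1.\qedhere\]
\end{proof}

\subparagraph*{The Curves.}
For $v\in V$ and $u\in U$, let $P_v=P_1(v_1)\circ\dots\circ P_D(v_D)$ and $Q_u=Q_1(u_1)\circ\dots\circ Q_D(u_D)$. Let $H=H_{D+1}$, and define the \emph{markers} $Z=\Lambda_3(H)$ and $W=\Lambda_2(H)$. With $o$ denoting the origin, set
\[Q=o\circ W\circ o\circ\bigcirc_{u\in U}\,(Q_u\circ o\circ W\circ o).\]
We call the copies of $W$ and the curves $Q_u$ the \emph{parts} of $Q$. By \Cref{lem:gadgets}(2), each part has distance at most $1$ to a sequence of hills of radius $1$. Let $T$ be the concatenation of these sequences in the order of the parts. Finally, set
\[P=T\circ Z\circ P_V\circ Z\circ T,\qquad\text{where}\quad P_V=\bigcirc_{v\in V}\,(P_v\circ\Lambda_1(H)).\]
All joining edges lie on the ray through $e(0)$.

\begin{lemma}\label{lem:yes}
For a yes-instance, $\dF(P,Q)\leq1+\eta$.
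\end{lemma}
\begin{proof}
While $Q$ waits at $o$, the curve $P$ can traverse any hill of radius $1$ at distance $1$. While $P$ waits at $e(0)$, the curve $Q$ can move between $o$ and $2e(0)$ at distance at most $1$. Hence $T$ has distance at most $1$ to every subcurve of $Q$ that starts and ends at $o$. In the same way, if $v$ and $u$ agree in all coordinates, then $\dF(P_V,o\circ Q_u\circ o)\leq1+\eta$ by \Cref{lem:gadgets}(3). Moreover, $\dF(e(0)\circ Z\circ e(0),o\circ W\circ o)\leq1$. We match $P_V$ to $o\circ Q_u\circ o$, the two copies of $Z$ to the markers next to $Q_u$, and the two copies of $T$ to the remaining prefix and suffix of $Q$.
\end{proof}

\begin{lemma}\label{lem:no}
For a no-instance, $\dF(P,Q)\geq1+\rho$.
\end{lemma}
\begin{proof}
Suppose that some matching keeps all distances below $1+\rho\leq3$. View it as a traversal over time. Let $f$ be the angle function of $P$ that is $0$ between hills. On each part of $Q$ and its two incident edges without $o$, let $g$ be the angle function that starts at $0$. If the two matched points are non-zero and never point in opposite directions during a time interval, then by continuity there is an integer $z$ such that
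\begin{equation}\label{eq:lift}
|f-g-2\pi z|<\pi\quad\text{throughout the interval.}
\end{equation}

While $P$ traverses a copy of $Z$, its point has norm $3$. So the point on $Q$ is neither $o$ nor opposite to it. Hence $Q$ stays on one part and its incident edges, and \eqref{eq:lift} applies. It follows that $g$ rises and then falls by more than $H-2\pi=H_D+2\pi$. By \Cref{lem:gadgets}(1), the part is a marker. On a marker, $g$ rises and falls only once, so the two copies of $Z$ use different markers. Consequently, some $Q_u$ is traversed completely while $P$ is between the two copies of $Z$.

During this traversal, the two points have norms at least $1$ and at least $\rho$. So they are never opposite, and \eqref{eq:lift} applies again. Consider the time between the maxima of $g$ on $Q_1(u_1)$ and on $Q_2(u_2)$. The function $f-2\pi z$ exceeds $3\pi$ at both ends, and its minimum lies in $(-\pi,\pi)$. This minimum is therefore attained between two hills of $P$, where $f=0$. Thus $z=0$.

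It follows that $f<H_D+2\pi<H$ while $Q_u$ is traversed. So $P$ does not pass the top of a separating hill $\Lambda_1(H)$, and all hill tops that it passes belong to a single $P_v$. Fix a coordinate $k$ and consider the time in which $Q_k(u_k)$ is traversed. At both ends, $f<\pi$. The maximum of $f$ differs from the maximum of $g$ by less than $\pi$, so it lies in $(H_k-\pi,H_k+2\pi)$. Hence it is attained at the top of a hill, and this hill is $P_k(v_k)$.

In the CP setting, the two maxima are $H_k+\pi v_k/M$ and $H_k+\pi u_k/M$, so $|v_k-u_k|<M$. In the OV setting, suppose that $v_k=u_k=1$. At the top of $P_k(1)$, the point on $P$ is $a$ and $f=H_k+\pi$. Then $g>H_k$, and the distance is at least $1+J$ by \Cref{lem:gadgets}(4), which is impossible. In both settings, $v$ and $u$ conflict in no coordinate, a contradiction.
\end{proof}

\begin{theorem}\label{thm:lower}
Fix a normed plane with James constant $J$, and fix $\eps,\delta>0$ and $\alpha\in(0,1]$. Suppose that an algorithm computes a $\kappa$-approximation of the continuous or the discrete Fréchet distance in $\Oh((nm)^{1-\delta})$ time for all curves with $m=\lfloor n^\alpha\rfloor$. If $\kappa=1+J-\eps$, then OVH fails. If $\kappa=3-\eps$, then CPH fails.
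\end{theorem}
\begin{proof}
Sample $P$ and $Q$ so that consecutive samples are joined by arcs of length at most $\eta$. The gadgets are composed of a constant number of different arcs, whose samples can be fixed in advance. This gives polygonal curves with $\Oh(|V|D^2)$ and $\Oh(|U|D^2)$ vertices. Their continuous and discrete distances differ from $\dF(P,Q)$ by at most $2\eta$. By \Cref{lem:yes,lem:no}, both distances are at most $1+3\eta$ for a yes-instance and at least $1+\rho-2\eta$ for a no-instance. For small enough $\eta$, a $(1+\rho-\eps)$-approximation separates the two cases.

Given two sets of $N$ vectors, apply \Cref{lem:range} if we are in the CP setting. Split one set into $\Oh(N^{1-\alpha})$ groups of at most $\lceil N^\alpha\rceil$ vectors. Run the reduction with each group as $U$ and the other set as $V$. By repeating last vertices, we can arrange that $n=\Theta(ND^{2/\alpha})$ and $m=\lfloor n^\alpha\rfloor$. The total time is $(N^{2-\alpha}+N^{2-\delta(1+\alpha)})\poly(D,\log N)$. The exponents of $N$ are below $2$ and do not depend on $D$, which contradicts the respective hypothesis.
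\end{proof}

\section{\texorpdfstring{\boldmath A Faster $(3+\eps)$-Approximation Algorithm}{A Faster (3+eps)-Approximation Algorithm}}\label{sec:upper}
We work in $\mathbb{R}^d$ for fixed $d$, with a norm whose unit ball is semialgebraic of constant complexity. This includes $L_\infty$ and every $L_p$ with fixed rational $p$. We use the real RAM and assume, as usual, that semialgebraic problems of constant size take constant time. The continuous and the discrete distance are treated together.

We first solve the decision problem, scaled so that we must report either $\dist(P,Q)\leq3$ or $\dist(P,Q)>1$. We cut $Q$ into blocks and pass through the diagram from bottom to top, one block at a time. Fix a block $B$ with $b$ vertices, where $2\leq b\leq n$, and let $k=\lceil\sqrt b\rceil$. A \emph{crossing} is a pair $s\leq s'$ with $\dist(P[s,s'],B)\leq1$, and its \emph{length} is $s'-s$.

Following~\cite{CHZ25,HO26}, we replace stretches of $P$ by subcurves of $B$ at distance at most $1$, and we look up $2$-paths in the precomputed diagram $B\times B$. If crossings can be as short as $h$, we need about $\sqrt b$ new subcurves for every $h$ edges of $P$. Spending $\Theta(b)$ time on each subcurve is then too slow when $h\ll b$. In~\cite{HO26}, such steep paths are handled by exchanging the roles of the curves, which requires preprocessing $P$. We instead observe that a short crossing yields a simplification of $B$ with $\Oh(h)$ vertices. It allows us to describe the relevant points of any vertical line by $\Oh(h)$ intervals, and to process each subcurve in $\tO(h)$ amortized time.

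\subparagraph*{Finding Surrogates.}
A \emph{link} between curves $X$ and $Y$ is a $1$-matching between subcurves $X[x,x']$ and $Y[u,u']$. The following \emph{sweep} is a variant of the surrogate search in~\cite{HO26}. For $\ell=1$, it is essentially the simplification algorithm of~\cite{Bla26}.

\begin{lemma}\label{lem:sweep}
Let $Y$ have $q\geq2$ vertices, let $1\leq\ell\leq q$, and let $x_0\leq z$ be parameters of $X$. Cut $Y$ into windows of $\ell$ edges, the last one possibly shorter. In $\Oh(\ell(z-x_0)+q)$ time, we can compute a chain of links, at most one per window, whose ranges on $X$ are consecutive intervals $[x_0,x_1],\dots,[x_{r-1},x_r]$ in $[x_0,z]$. If $x\leq z$ and $X[x_0,x]$ has distance at most $1$ to a subcurve of $Y$, then $r\geq1$ and $x_r\geq x$.
\end{lemma}
\begin{proof}
Start with $\xi=x_0$ and visit the windows in order. Skip a window if it has no point within distance $1$ of $X(\xi)$. Otherwise, find the largest $\xi'\leq z$ such that $X[\xi,\xi']$ has distance at most $1$ to a subcurve of the window, record the link, and set $\xi=\xi'$. The standard propagation through the diagram~\cite{AG95,EM94}, run one edge of $X$ at a time until nothing is reachable, does this in $\Oh(\ell(\xi'-\xi+1))$ time. Summing over the windows gives the time bound.

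Let $\Gamma$ be a $1$-path from $(x_0,y)$ to $(x,y')$. Some link is recorded, at the latest in the window that contains $y$. We claim that on arrival at each window, either $\xi\geq x$, or $\Gamma$ has a point on the vertical line $\xi$ that is not below the window. This holds for the first window. Suppose that the second alternative holds. If the point is above the window, the claim persists by monotonicity. Otherwise, follow $\Gamma$ from this point for as long as it stays in the window. The value $\xi'$ is at least the abscissa reached. So either $\xi'\geq x$, or $\Gamma$ meets the line $\xi'$ at or above the top of the window. This proves the claim. Since $\Gamma$ cannot leave the last window, we have $\xi\geq x$ at the end.
\end{proof}

\begin{lemma}\label{lem:scale}
In $\Oh(n\sqrt b)$ time, we can compute an integer $h\in[k,2b]$, a curve $C$ with $\Oh(h)$ vertices, and a $1$-matching between $C$ and $B$, such that $h=k$ or every crossing has length greater than $h$.
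\end{lemma}
\begin{proof}
Try $h=k,2k,4k,\dots$. If $h\geq b$, stop with $C=B$. Otherwise, for each $z=1,1+2h,1+4h,\dots$ below $n$, sweep $X=B$ against $Y=P[z,\min\{z+4h,n\}]$ with $\ell=1$. If a chain reaches the end of $B$, let $C$ be the concatenation of its subcurves of $Y$ and stop. Two consecutive subcurves end and start within distance $1$ of the same point of $B$. By convexity, so does the whole joining edge. Hence the links combine to a $1$-matching.

If no chain reaches the end of $B$, then by \Cref{lem:sweep} there is no crossing of length at most $2h$, which is the guarantee needed for the next value of $h$. A round takes $\Oh((n/h)\cdot b)$ time, and the sum over all rounds is $\Oh(nb/k)$.
\end{proof}

\subparagraph*{Preprocessing a Block.}
An interval in $[1,b]$ is \emph{dyadic} if it has the form $[1+i2^j,1+(i+1)2^j]$ for integers $i,j\geq0$. It is \emph{elementary} if it is dyadic or lies within one edge; single points are allowed. Every interval is a union of $\Oh(\log b)$ consecutive elementary intervals.

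In a rectangle of a diagram, call the points on the left and bottom sides \emph{entrances} and those on the top and right sides \emph{exits}. Order each of the two sets from the top-left to the bottom-right corner. We use the reachability structure of Alt and Godau~\cite{AG95}; see also~\cite{HO26}. For a rectangle of $p\times q$ cells and a fixed radius, it is built in $\Oh(pq\log(2pq))$ time, and it returns in logarithmic time the first and the last exit reachable from a given entrance. In the discrete case, a backward pass over the grid computes the same information. Dyadic families of such structures also appear in~\cite{HWZ26}. We need queries that take time sublinear in $b$, even when the rectangle ends inside an edge.

\begin{lemma}\label{lem:table}
We can preprocess $B$ in $\tO(b^2)$ time for the following query. It consists of an elementary interval $[u,u']$, at most $q$ source intervals on the left and bottom sides of $[u,u']\times[1,b]$, and at most $q$ disjoint target intervals on its right side. Let $R$ be the set of points reachable from the sources by $2$-paths in $B\times B$. In $\tO(q+u'-u+1)$ time, we obtain the lowest point of $R$ in each target, and the part of $R$ on the top side as a union of intervals.
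\end{lemma}
\begin{proof}
\emph{Dyadic intervals.} Build the reachability structure for each dyadic strip $[u,u']\times[1,b]$. By forward and backward propagation, also compute the set $E$ of exits reachable from some entrance and the set $E'$ of entrances that reach some exit. Both consist of at most one interval per cell side. The strips of one width have total area $\Oh(b^2)$, so this takes $\tO(b^2)$ time. In the discrete case, we treat a single point $u$ as a strip of width one by doubling the vertex $B(u)$.

For a source interval $I$ that meets $E'$, let $s_1$ and $s_2$ be the first and last point of $I\cap E'$. Let $t_1$ be the first exit reachable from $s_1$, and $t_2$ the last exit reachable from $s_2$. We claim that $I$ reaches exactly $E\cap[t_1,t_2]$. By planarity, if $s\leq s'$ and $t\geq t'$, then paths from $s$ to $t$ and from $s'$ to $t'$ share a point, so their ends can be exchanged. If $I$ reached an exit before $t_1$, then $s_1$ would therefore reach it too, which is impossible. The same holds after $t_2$. Conversely, let $t\in[t_1,t_2]$ be reachable from an entrance $s\notin I$. If $s<s_1$, an exchange with the path from $s_1$ to $t_1$ shows that $s_1$ reaches $t$. The case $s>s_2$ is symmetric. This proves the claim.

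We merge the ranges $[t_1,t_2]$ of all sources and intersect them with the targets. This gives $\Oh(q)$ intervals, in each of which we find the lowest point of $E$ by binary search. On the top side, we intersect the merged ranges with $E$ explicitly.

\emph{Intervals within an edge.} This case remains only for the continuous distance. Fix an edge $e$ of the first coordinate. In $e\times[1,b]$, the free points on each horizontal line form an interval. So the leftmost reachable point on such a line reaches all the others. For a dyadic interval $I=[j,j']$ and $x\in e$, define four partial functions using $2$-paths in $e\times I$:
\begin{itemize}
\item $\alpha_I(x)$ and $\beta_I(x)$ are the smallest abscissae at height $j'$ that are reachable from $(x,j)$ and from $\{x\}\times I$, respectively;
\item $\gamma_I(x)$ and $\zeta_I(x)$ are the largest abscissae at any height that are reachable from $(x,j)$ and from $\{x\}\times I$, respectively.
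\end{itemize}
If $I$ has lower half $I_1$ and upper half $I_2$, then, ignoring undefined terms in minima and maxima,
\begin{align*}
\alpha_I&=\alpha_{I_2}\circ\alpha_{I_1}, & \beta_I&=\min\{\beta_{I_2},\ \alpha_{I_2}\circ\beta_{I_1}\},\\
\gamma_I&=\max\{\gamma_{I_1},\ \gamma_{I_2}\circ\alpha_{I_1}\}, & \zeta_I&=\max\{\zeta_{I_1},\ \zeta_{I_2},\ \gamma_{I_2}\circ\beta_{I_1}\}.
\end{align*}
For a single cell, let $[l,r]$ and $[l',r']$ be the free intervals on its bottom and top, and let $[l^*,r^*]$ be the projection of its free region to $e$. By convexity, $\alpha(x)=\max\{x,l'\}$ for $x\in[l,r]$ with $x\leq r'$. The same formula gives $\beta(x)$ for $x\in[l^*,r^*]$ with $x\leq r'$, and $\gamma(x)=r^*$ for $x\in[l,r]$. The function $\zeta$ of a cell is semialgebraic of constant complexity.

Call the six endpoints of each cell in $I$ \emph{critical}. By induction, each of $\alpha_I$, $\beta_I$, $\gamma_I$, and $\gamma_{I_2}\circ\beta_{I_1}$ maps critical values to critical values where it is defined. Between consecutive critical values, it is undefined, the identity, or a critical constant. So we can tabulate these functions in $\tO(|I|)$ time from those of the halves. Unrolling the last recurrence shows that $\zeta_I$ is the upper envelope of $\tO(|I|)$ partial semialgebraic functions of constant complexity. Such an envelope has size $\tO(|I|)$ and can be computed in $\tO(|I|)$ time~\cite{SA95}. In total, we spend $\tO(b)$ time per edge $e$.

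To answer a query, scan upwards and maintain the leftmost reachable abscissa $w\in[u,u']$ at the current height, if there is one. Initially it is given by the leftmost free source at height $1$. Cut $[1,b]$ at the endpoints of all left sources and targets, and at the integers next to them. Test the two boundary points at each cut height directly. A range within one cell is processed in constant time. Split every other range into $\Oh(\log b)$ dyadic intervals $I$. In the interior of $I$, the left side consists either entirely of sources or of none, and likewise for targets on the right side.

The next value of $w$ is the minimum of $\alpha_I(w)$ and, if there are sources, $\beta_I(u)$. It is discarded if it exceeds $u'$. The right side is reached within $I$ exactly if $\gamma_I(w)\geq u'$, or there are sources and $\zeta_I(u)\geq u'$. In the first such $I$ of a target, we descend through the halves to the first cell with this property and find the lowest reachable point there. The final value of $w$ determines the top side. The query takes $\tO(q+1)$ time.
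\end{proof}

\subparagraph*{Passing Through a Block.}
The next lemma is the core of the algorithm.

\begin{lemma}\label{lem:block}
Let $S\subseteq[1,n]$ consist of $\Oh(1)$ intervals per edge of $P$. In $\tO(b^2+n\sqrt b)$ time, we can compute a set $S'$ of the same form with the following properties.
\begin{enumerate}
\item For every $s'\in S'$, there is an $s\in S$ with $s\leq s'$ and $\dist(P[s,s'],B)\leq3$.
\item If $(s,s')$ is a crossing and $s\in S$, then $s'\in S'$.
\end{enumerate}
\end{lemma}

To prove it, compute $h$ and $C$ by \Cref{lem:scale}. If $h=k$, propagate $2$-paths through all of $P\times C$, starting from $S$ on the bottom side, and let $S'$ be the reachable part of the top side. This takes $\Oh(nk)$ time, and both properties follow from $\dist(C,B)\leq1$. From now on, assume that every crossing is longer than $h$, and build the structure of \Cref{lem:table}.

For a parameter $x$ of $P$, consider the parameters of $B$ that are matched to a point of $C$ within distance $2$ of $P(x)$. We call the maximal intervals of this set the \emph{slots} of $x$. There are $\Oh(h)$ slots, and we can compute them in $\tO(h)$ time. The triangle inequality gives the following.

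\begin{observation}\label{obs:slots}
In $P\times B$, the point $(x,y)$ is $3$-free if $y$ lies in a slot of $x$. If $(x,y)$ is $1$-free, then $y$ lies in a slot of $x$.
\end{observation}

A \emph{state} at $x$ is a set that consists of a possibly empty suffix of each slot of $x$. A \emph{move} is a link $\nu$ between $P[x,x']$ and $B[u,u']$ in which $[u,u']$ is elementary. We split every link into $\Oh(\log b)$ moves by cutting it at points of its matching. To \emph{apply} a move to a state $\Sigma$ at $x$, we query \Cref{lem:table} with the left sources $\Sigma$ and with the slots of $x'$ as targets. The new state at $x'$ contains the suffix of each slot that starts at its lowest reached point. There are two modes.
\begin{itemize}
\item In \emph{entering} mode, we add a bottom source $(t,1)$ for every $t$ that $\nu$ matches to a point of $S\cap[x,x']$. We ignore the top side.
\item In \emph{leaving} mode, there are no bottom sources. For every reached point $(t,b)$ on the top side, we report all parameters of $P$ that $\nu$ matches to $t$.
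\end{itemize}
The \emph{checkpoints} are $n$ and the parameters $1,1+h,1+2h,\dots$ below $n$. \Cref{alg:block} uses two chains between consecutive checkpoints.

\begin{algorithm}
\caption{Passing through a block whose crossings are longer than $h$}\label{alg:block}
$\Sigma\gets\emptyset$\;
\For{consecutive checkpoints $z<z'$, from left to right}{
Sweep $P[z,z']$ against $B$ with $\ell=k$\;
Starting from $\Sigma$, apply the moves of this chain in leaving mode\;
$\Sigma_1\gets$ the final state if the chain reaches $z'$, and $\emptyset$ otherwise\;
Sweep the reverse of $P[z,z']$ against the reverse of $B$ with $\ell=k$\;
Starting from $\emptyset$, apply the moves of this chain from left to right in entering mode\;
$\Sigma_2\gets$ the final state, or $\emptyset$ if the chain is empty\;
$\Sigma\gets\Sigma_1\cup\Sigma_2$\;
}
\end{algorithm}

Finally, we take the union $S'$ of the reported intervals. In the continuous case, on each edge of $P$ we extend the leftmost reported parameter to the right for as long as the top side stays $3$-free. This leaves at most one interval per edge.

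\begin{proof}[Proof of \Cref{lem:block}]
\emph{Property 1.} Call a point of $P\times B$ \emph{good} if a $3$-path leads to it from $S\times\{1\}$. We show by induction that all points of states are good, and that $(s',b)$ is good for every reported $s'$. Consider a move $\nu$ from $(x,u)$ to $(x',u')$. Let $(\xi,t)$ and $(\xi',t')$ be points of $\nu$ in this order, so that $\dist(P[\xi,\xi'],B[t,t'])\leq1$. By the triangle inequality, a $2$-path from $(t,y)$ to $(t',y')$ in $B\times B$ yields a $3$-path from $(\xi,y)$ to $(\xi',y')$ in $P\times B$.

Every path that the algorithm uses starts on the left side, where we take $(\xi,t)=(x,u)$, or ends on the right side, where we take $(\xi',t')=(x',u')$. So the two points of $\nu$ are indeed in the required order. Hence the lowest reached point of each slot and all reported points are good. By \Cref{obs:slots}, moving up within a slot preserves goodness. So does the final extension to the right. In particular, $S'$ has Property 1, and by convexity it contains all reported parameters.

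\emph{Property 2.} Let $\Gamma$ be a $1$-path from $(s,1)$ to $(s',b)$ with $s\in S$. For $x\in[s,s']$, let $(x,y_x)$ be its lowest point on the vertical line $x$. By \Cref{obs:slots}, $y_x$ lies in a slot of $x$. We use the triangle inequality in the following form.
\begin{quote}
$(*)$ If $\Gamma$ passes through $(\xi,y)$ and then $(\xi',y')$, and a move passes through $(\xi,t)$ and then $(\xi',t')$, then $B\times B$ contains a $2$-path from $(t,y)$ to $(t',y')$.
\end{quote}
In particular, if $s\leq x\leq x'\leq s'$ and a move over $[x,x']$ is applied to a state containing $y_x$, then the new state contains $y_{x'}$.

Since $s'-s>h$, some checkpoint lies strictly between $s$ and $s'$. Let $z_1<\dots<z_r$ be all such checkpoints. By \Cref{lem:sweep}, the entering chain that ends at $z_1$ covers $[s,z_1]$. One of its moves passes through a point $(s,t)$, and $(t,1)$ is a bottom source of that move. By $(*)$, the state at its right end $x'$ contains $y_{x'}$. The remaining moves carry this on, so the state at $z_1$ contains $y_{z_1}$.

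For $i<r$, the leaving chain from $z_i$ reaches $z_{i+1}$ by \Cref{lem:sweep}. So by induction, the state at $z_r$ contains $y_{z_r}$. The leaving chain from $z_r$ covers $[z_r,s']$. Consider its first move whose range $[x,x']$ contains $s'$, and let $(s',t)$ be a point of this move. The state at $x$ contains $y_x$, so by $(*)$ the query reaches $(t,b)$. Hence $s'$ is reported.

\emph{Running time.} Between two checkpoints, the sweeps take $\Oh(kh+b)$ time and produce $\tO(b/k)$ moves. A move with ranges $[x,x']$ and $[u,u']$ takes $\tO(h+(x'-x)+(u'-u))$ time. Along one chain, the ranges on $P$ have total length at most $h$, and those on $B$ have total length at most $b$. As $h\geq k\geq\sqrt b$, the total is $\tO(kh+b+hb/k)=\tO(h\sqrt b)$. There are $\Oh(n/h)$ checkpoints, which gives $\tO(n\sqrt b)$. The preprocessing adds $\tO(b^2)$.
\end{proof}

\begin{lemma}\label{lem:decision}
For any $\delta>0$ and any integer $b$ with $2\leq b\leq m$, we can correctly report $\dist(P,Q)\leq3\delta$ or $\dist(P,Q)>\delta$ in $\tO(mb+nm/\sqrt b)$ time.
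\end{lemma}
\begin{proof}
Scale so that $\delta=1$. Cut $Q$ into $\Oh(m/b)$ blocks of at most $b$ vertices, where consecutive blocks share a vertex. Start with $S=\{1\}$ and apply \Cref{lem:block} to the blocks in order. If the final set contains $n$, then Property 1 yields $3$-paths that concatenate to a $3$-matching. If a $1$-matching exists, it splits into one crossing per block, and the final set contains $n$ by Property 2.
\end{proof}

For the discrete distance, the proof uses only distance evaluations and the triangle inequality. In that case, \Cref{lem:decision} holds in every metric space with constant-time distances.

It remains to search for $\delta$. An $\Oh(n)$-approximation can be computed in $\Oh(n\log n)$ time, by Colombe and Fox~\cite{CF21} for the continuous distance and by Bringmann and Mulzer~\cite{BM16} for the discrete distance. These results are for the Euclidean norm, and they carry over because all norms on $\mathbb{R}^d$ are equivalent. If the estimate is zero, we are done. Otherwise, we cover the resulting range by a geometric sequence of ratio $1+\eps/3$. Binary search with $\Oh(\log(\eps^{-1}\log n))$ decisions finds a value $\delta$ with $\delta/(1+\eps/3)\leq\dist(P,Q)\leq3\delta$, and we return $3\delta$.

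If $m\geq n^{2/3}$, we decide by \Cref{lem:decision} with $b=\lceil n^{2/3}\rceil$, in $\tO(mn^{2/3})$ time. Otherwise, we use the decision algorithm of~\cite{Bla26}, which gives the same guarantee in $\Oh(n+m^2)$ time. This proves the following theorem.

\begin{theorem}\label{thm:upper}
Let $P$ and $Q$ be polygonal curves with $n$ and $m\leq n$ vertices in $\mathbb{R}^d$, where $d$ is fixed and the unit ball of the norm is semialgebraic of constant complexity. For every $\eps\in(0,1)$, a deterministic algorithm computes a $(3+\eps)$-approximation of their continuous or discrete Fréchet distance in $\tO\big((n+m\cdot\min\{m,n^{2/3}\})\log(2/\eps)\big)$ time.
\end{theorem}

\begin{thebibliography}{99}
\bibitem{ADLV23} A.~Abboud, M.~Dalirrooyfard, R.~Li, and V.~Vassilevska Williams. On diameter approximation in directed graphs. ESA 2023. arXiv:2307.07583.
\bibitem{AG95} H.~Alt and M.~Godau. Computing the Fréchet distance between two polygonal curves. \emph{Int. J. Comput. Geom. Appl.}, 5:75--91, 1995.
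\bibitem{Bla26} L.~Blank. Fréchet distance in the imbalanced case. arXiv:2602.09551, 2026.
\bibitem{Bri14} K.~Bringmann. Why walking the dog takes time: Fréchet distance has no strongly subquadratic algorithms unless SETH fails. FOCS 2014, 661--670.
\bibitem{BM16} K.~Bringmann and W.~Mulzer. Approximability of the discrete Fréchet distance. \emph{J. Comput. Geom.}, 7(2):46--76, 2016.
\bibitem{BOS19} K.~Buchin, T.~Ophelders, and B.~Speckmann. SETH says: Weak Fréchet distance is faster, but only if it is continuous and in one dimension. SODA 2019, 2887--2901.
\bibitem{CHZ25} S.-W.~Cheng, H.~Huang, and S.~Zhang. Constant approximation of Fréchet distance in strongly subquadratic time. STOC 2025, 2329--2340.
\bibitem{Chu26} N.~Chukhin. Exhaustive search is hard to beat in constant depth for Hyperclique and Orthogonal Vectors. arXiv:2611.06231, 2026.
\bibitem{CF21} C.~Colombe and K.~Fox. Approximating the (continuous) Fréchet distance. SoCG 2021, 26:1--26:14.
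\bibitem{EM94} T.~Eiter and H.~Mannila. Computing discrete Fréchet distance. Technical report, TU Vienna, 1994.
\bibitem{GL90} J.~Gao and K.-S.~Lau. On the geometry of spheres in normed linear spaces. \emph{J. Austral. Math. Soc. Ser. A}, 48:101--112, 1990.
\bibitem{HO26} T.~van der Horst and T.~Ophelders. A strongly-subquadratic $(3+\eps)$-approximation for the Fréchet distance for paths in metric spaces. arXiv:2607.08893, 2026.
\bibitem{HWZ26} H.~Huang, Z.~Wang, and S.~Zhang. Constant approximation of Fréchet distance in near-linear time. arXiv:2611.00240, 2026.
\bibitem{Ind01} P.~Indyk. On approximate nearest neighbors under $\ell_\infty$ norm. \emph{J. Comput. Syst. Sci.}, 63(4):627--638, 2001.
\bibitem{Kat26} M.~J.~Katz. A simple bootstrap for constant-factor approximation of the discrete Fréchet distance. arXiv:2612.01803, 2026.
\bibitem{KS20} Y.~K.~Ko and M.~J.~Song. Hardness of approximate nearest neighbor search under L-infinity. arXiv:2011.06135, 2020.
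\bibitem{LW26} L.~Liu and J.~Wang. $(5+\epsilon)$-approximation of Fréchet distance in strongly subquadratic time. arXiv:2607.06864, 2026.
\bibitem{SA95} M.~Sharir and P.~K.~Agarwal. \emph{Davenport--Schinzel Sequences and Their Geometric Applications}. Cambridge University Press, 1995.
\end{thebibliography}
\end{document}
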